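# Tight Bounds for Online Metric TSP and Online Sorting in Linear Space

Claude

*Autonomous unpublished manuscript*

**Abstract.** In online metric TSP, $n$ points arrive one at a time and must be placed irrevocably in an array of $n+s$ cells. We determine the optimal deterministic competitive ratio for every $s=O(n)$:
$$\Theta\!\left(\frac{n}{s+\sqrt n}\,\log^3\!\Big(2+\frac{s^2}{n}\Big)\right).$$
If the optimum is known in advance, the exponent 3 becomes 2. The lower bounds hold on the real line, so they also settle online sorting in this range. For arrays of $\gamma n$ cells we give an $O(\log^3 n/\log^2\gamma)$-competitive algorithm for general metrics.

## 1. Introduction

Points $x_1,\dots,x_n$ of a metric space arrive online, with repetitions allowed. Each must be placed at once, and permanently, in an empty cell of an array with $m=n+s$ cells. The *cost* is the sum of the distances between points in consecutive occupied cells. It is compared with $\mathrm{opt}$, the length of a shortest path through all the points. The case of the real line is *online sorting*. Write $\varepsilon=s/n$. Logarithms written $\log$ have base 2.

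### Previous results

- **No spare cells.** For $s=0$ the optimal ratio is $\Theta(\sqrt n)$. This was shown on the line by Aamand, Abrahamsen, Beretta and Kleist [1] (see also [3]), and in general metrics by Bertram [7].
- **Upper bounds.** For $0<\varepsilon\le1$ the best bounds were $O(\log^3 n/\varepsilon)$, and $O(\log^2 n/\varepsilon)$ when opt is known. Azar, Panigrahi and Vardi proved them for the line [5] and then for general metrics [6]. Aamand et al. [2] obtained the general case independently. (One sentence of [6] quotes the first bound of [5] as $O(\log n)$. The bound in [5] is $O(\log^3 n/\varepsilon)$.)
- **Lower bounds.** For constant $\varepsilon$ the best lower bound was $\Omega(\log n/\log\log n)$, whether opt is known [1] or not [6].

See [4] for a recent account of these bounds.

### New results

**Theorem 1.** *Fix $\Gamma\ge1$. For all integers $n\ge2$ and $0\le s\le\Gamma n$, the optimal deterministic competitive ratio is*
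$$\Theta\!\left(\frac{n}{s+\sqrt n}\log^3\!\Big(2+\frac{s^2}{n}\Big)\right)\quad\text{if opt is unknown,}$$
$$\Theta\!\left(\frac{n}{s+\sqrt n}\log^2\!\Big(2+\frac{s^2}{n}\Big)\right)\quad\text{if opt is known.}$$
*The constants depend only on $\Gamma$. The upper bounds hold in every metric space. The lower bounds hold on the line, and the second holds for inputs in $[0,1]$ that contain $0$ and $1$.*

**Theorem 2.** *For $2\le\gamma\le n$, there is a deterministic algorithm for general metrics and unknown opt that uses at most $\gamma n$ cells and is $O(\log^3 n/\log^2\gamma)$-competitive.*

These compare with the main theorem of [6], the bound $O(\log^3 n/\varepsilon)$, as follows.

1. For constant $\varepsilon$, the lower bound rises from $\Omega(\log n/\log\log n)$ to the tight $\Omega(\log^3 n)$. For online sorting in $[0,1]$ it rises to the tight $\Omega(\log^2 n)$, closing the gap left by [1, 5].
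2. The upper bound improves to $O(\log^3(2+\varepsilon^2n)/\varepsilon)$. For example, at $s=\sqrt n\log^3 n$ the earlier algorithms give $O(\sqrt n)$, while the optimal ratio is $\Theta(\sqrt n\,(\log\log n/\log n)^3)$. For $n^{1/2+\Omega(1)}\le s\le n$ our upper bound equals that of [2, 6], and we show that no deterministic algorithm improves on it.
3. For fixed $0<\delta<1/2$, the ratio with $n^{1-\delta}$ spare cells is $\Theta(n^\delta\log^3n)$. This answers negatively the question in [6] of whether so few spare cells permit a polylogarithmic ratio.
4. A deterministic ratio of $o(\log^3n)$ is achievable if and only if $m/n\to\infty$. With $n^{1+\delta}$ cells the ratio is $O(\log n/\delta^2)$. For general metrics, a logarithmic ratio was previously known with $2^n$ cells (see [6]).

Randomized algorithms against an oblivious adversary are not covered by our lower bounds.

### Method

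Our adversary forecasts the value that each empty cell will receive, by linear extrapolation from nearby occupied cells. It then requests values where forecasts are scarce. This forces the forecasts to be revised often at many scales (Section 2). On the other hand, a cheap final array is nearly affine at most places and scales (Section 3), so its forecasts need few revisions (Section 4). The conflict yields two logarithmic factors. Repeating it over many time scales yields the third (Section 5).

Several ingredients have precedents.

- Nested intervals chosen by density are used in lower bounds for online labeling [8].
- Lemma 5 is an elementary relative of Jones's theorem that a short curve is flat at most scales [9].
- Filling gaps with a distant value comes from [1], and epochs of growing magnitude come from [6].
- Our algorithms combine the trees of [2, 5, 6] with the reuse of leftover cells from [1, 7].

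We use two simple facts throughout. Deleting points from a sequence does not increase its cost. Also, if $q\ge2$ input points are pairwise more than $r$ apart, then $(q-1)r<\mathrm{opt}$.

## 2. A game on measures

Fix an integer $L\ge1$ and put $B=3^L$. For $0\le j\le L$ and $c\in\mathbb R$, define the hat function
$$\phi_{j,c}(y)=\max\{0,\,1-|y-c|/3^j\}.$$
The *price* of a finite signed measure $\sigma$ on $\mathbb R$ is
$$P(\sigma)=\sum_{j=0}^L\min\Big\{3^j,\ \sup_c\Big(\int\phi_{j,c}\,d\sigma\Big)^+\Big\}.$$
It is subadditive: $P(\sigma+\sigma')\le P(\sigma)+P(\sigma')$.

The *measure game* starts with $\mu_0=0$. In round $t$ the adversary announces a real $x_t$. The player answers with a nonnegative measure $\mu_t$ of total mass at most $W$, and pays $P(\sigma_t)$, where
$$\sigma_t=\mu_t-\mu_{t-1}+\delta_{x_t}.$$
Thus each request consumes a unit of mass at $x_t$, and the player pays for all other changes.

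**Lemma 3.** *Let $W\ge LB$, and let $T$ be a multiple of $36B$. The adversary can force a total payment of at least $TL/1296$ in $T$ rounds, with all $x_t\in[0,5W/L]$.*

*Proof.* For the current measure $\mu$, define the *density* $\rho(j,c)=3^{-j}\int\phi_{j,c}\,d\mu$. A hat equals its linear interpolant on the three times finer grid. Hence
$$\rho(j,c)=\sum_{k=-2}^{2}\frac{3-|k|}{9}\,\rho(j-1,\,c+k3^{j-1}).\tag{1}$$

**Selecting centers.** The adversary maintains centers $c_L,\dots,c_0$ and always requests $c_0$. Let $v_j$ be the value of $\rho(j,c_j)$ when $c_j$ was last selected.

The center $c_L$ is selected to have minimum density among $B,2B,\dots,KB$, where $K=\lceil3W/(LB)\rceil$. These hats sum to at most 1, so $v_L\le W/(KB)\le L/3$.

Given $c_j$, the center $c_{j-1}=c_j+k3^{j-1}$ is selected as follows.

- If one of $k=\pm2$ has density at most $\rho(j,c_j)-3$, take it. This is an *outer* choice.
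- Otherwise take the $k\in\{-1,0,1\}$ of least density. This is an *inner* choice. By (1), its density is at most $\rho(j,c_j)+1$.

Always $|c_0-c_j|<3^j$. So all requests lie in $[0,(K+1)B]\subseteq[0,5W/L]$. Moreover, while $c_{j-1}$ is an inner choice, $\phi_{j,c_j}(x_t)\ge1/3$.

**When to reselect.** For each $j$, divide time into *$j$-periods* of $36\cdot3^j$ rounds. Level $j$ has a counter, which is reset to zero whenever $c_j$ is selected. In round $t$ the counter increases by
$$\min\Big\{3^j,\Big(\int\phi_{j,c_j}\,d\sigma_t\Big)^+\Big\}.$$
If it reaches $3^j$, level $j$ raises an *alarm*. After each round, take the largest $j$, if any, that raised an alarm or whose period has just ended. Reselect $c_j,\dots,c_0$ in this order.

Let $Z$ be the sum of $3^j$ over all alarms, where $j$ is the alarm's level. The total payment is at least $Z$.

**Density changes.** Whenever $c_{j-1}$ is selected, the counter of level $j$ is below $3^j$, so none of its increments was truncated. At that moment, therefore,
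$$\rho(j,c_j)\le v_j+1-3^{-j}\sum_\tau\phi_{j,c_j}(x_\tau),$$
where $\tau$ ranges over the rounds since $c_j$ was selected. This gives three bounds.

- Always $v_{j-1}-v_j\le2$.
- An outer choice has $v_{j-1}-v_j\le-2$.
- If an inner choice was in force for a whole $(j-1)$-period since $c_j$ was selected, then the new choice has $v_{j-1}-v_j\le2-4=-2$.

For $1\le j\le L$, call a $j$-period *quiet* if no level $\ge j-1$ raises an alarm during it. In a quiet period $c_j$ is fixed, and one choice of $c_{j-1}$ is in force for each third of the period. Only the first inner choice among these three can have $v_{j-1}-v_j>-2$. So $v_{j-1}-v_j$ averages at most $-2/3$ over a quiet period.

Let $U$ be the total length of the non-quiet periods over all levels. An alarm at level $i$ affects at most one period at each level $j\le i+1$, so $U\le162Z$. Summing over rounds and levels, and using $v_0\ge0$,
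$$-\frac{TL}3\le\sum_t(v_0-v_L)\le-\frac23(TL-U)+2U.$$
Thus $U\ge TL/8$, and $Z\ge TL/1296$. ∎

We also need an upper bound on the price of moving mass.

**Lemma 4.** *Let $\nu,\nu'$ be nonnegative measures with the same total mass, at most $b$, supported in a common interval of length $d$. Let $\ell\ge0$ satisfy $\ell\,\nu'(I)\le b|I|$ for all intervals $I$. If $w=\max\{b,\ell\}\le d$, then*
$$P(\nu'-\nu)\le b\,(4+\ln(d/w)).$$

*Proof.* Let $r=3^j$. A hat of radius $r$ varies by at most $\min\{1,d/r\}$ on the interval. So its integral against $\nu'-\nu$ is at most $b\min\{1,d/r\}$. If $\ell>0$, the integral is also at most $br/\ell$. Since the $j$th term of the price is capped at $r$, that term is at most
$$b\min\{r/w,\ 1,\ d/r\}.$$
The terms with $r\le w$ sum to at most $3b/2$, as do those with $r\ge d$. At most $1+\ln(d/w)$ terms remain. ∎

## 3. Cheap arrays are mostly straight

Let $M\ge9$ be a power of 3, and suppose $B=M^J$. A *block* consists of cells $0,\dots,B-1$. Its *nodes* are the aligned runs of $M^h$ cells, for $0\le h\le J$. They form an $M$-ary tree. Write $|A|$ for the number of cells in a node $A$.

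Let $f$ assign a real value to each cell, and put
$$V=\sum_i|f(i+1)-f(i)|,\qquad z_A=|A|+\max_Af-\min_Af.$$
The *chord* of an internal node $A$ is the affine function that agrees with $f$ at the first and last cells of $A$. Call $A$ *straight* if $f$ is within $z_A/M^2$ of the chord at every cell of $A$. Otherwise $A$ is *bent*, and we fix one violating cell as its *witness*.

**Lemma 5.** $\displaystyle\sum_{A\text{ bent}}|A|\le\frac{JB}{M-1}+16M^4V.$

*Proof.* Let $\psi(u)=|u|-\ln(1+|u|)$. Then $0\le\psi(u)\le|u|$ and $\psi''(u)=(1+|u|)^{-2}$. For a set $S$ of cells containing $0$ and $B-1$, define
$$F(S)=\sum_{i<i'\text{ consecutive in }S}(i'-i)\,\psi\Big(\frac{f(i')-f(i)}{i'-i}\Big).$$
We have $0\le F(S)\le V$. By convexity, adding a cell to $S$ never decreases $F$.

Suppose the end cells of a bent node $A$ are consecutive in $S$, and add its witness. Let $d=|A|-1$, let $u$ be the chord's slope, and let $e$ be the witness's signed deviation from the chord. Then
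$$|e|/d\ge y_0:=(1+|u|)/M^2.$$
The function $\chi(y)=\psi(u+y)-\psi(u)-\psi'(u)y$ is convex and nonnegative, with $\chi(0)=0$. On $[-y_0,y_0]$ its second derivative is at least $1/(4(1+|u|)^2)$. Hence $\chi(\pm y_0)\ge1/(8M^4)$. If the witness splits $d$ as $d_1+d_2$, then $F$ increases by
$$d_1\chi(e/d_1)+d_2\chi(-e/d_2)\ \ge\ d\,\chi(e/d)\ \ge\ \frac{d}{8M^4}\ \ge\ \frac{|A|}{16M^4}.$$

Now process $h=J,\dots,1$. First add the end cells of all nodes of size $M^h$, and then add the witnesses of the bent ones. The increase above applies to every bent node that contains no witness of a larger node. These bent nodes therefore have total size at most $16M^4V$.

There are fewer than $B/(M^h(M-1))$ nodes larger than $M^h$. So the other bent nodes have total size at most $B/(M-1)$ for each $h$. ∎

## 4. The block game

In the *block game*, an algorithm has a supply of empty blocks of $B$ cells. It either stores each arriving real permanently in an empty cell, or *discards* it. The *slack* is the number of empty cells in nonempty blocks. The *cost* is the sum of the costs of the individual blocks.

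The game has parameters $T$ and $W$. It stops with an *overflow* as soon as the slack exceeds $W$. Otherwise it lasts $T$ rounds.

**Proposition 6.** *For each $\Gamma\ge1$ there are a power of three $M\ge 9$ and constants $\eta,\kappa\in(0,1)$ with the following property. Let $B=M^J$ with $J\ge1$, let $T$ be a multiple of $36B$, and let $B^2\le W\le32\Gamma T$. There is an adversary, presenting values in $[0,1]$, such that every play with no overflow and at most $\eta T$ discards has cost at least*
$$\kappa\,\frac TW\log^2B.$$

*Proof.* Let $L=\log_3B$. We turn the algorithm into a player of the measure game and use the adversary of Lemma 3. We work with its values in $[0,5W/L]$ and rescale at the end. In this proof, **all $O(\cdot)$ constants are absolute**, and in particular independent of $M$.

**Forecasts.** Identify cell $i$ with the real interval $[i,i+1)$. Each empty cell of a nonempty block carries an affine function, its *forecast*. The cell contributes the image of Lebesgue measure on $[i,i+1)$ under that function. Let $\mu_t$ be the sum of these unit measures after round $t$. Its total mass is the slack.

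A node is *touched* once it contains a value. The first two children of a node to be touched are *early*, and its other children are *late*. When a value $x$ is stored in cell $i$, we perform three steps.

1. *Open.* If the block was empty, give all its cells the constant forecast $x$.
2. *Refit.* If some node $A$ has just acquired its third touched child, give all cells of its late children, including $i$, the forecast $g_A'$ defined below. There is at most one such node.
3. *Fill.* Remove the contribution $\nu_i$ of cell $i$.

For a touched node $A$, let $g_A$ be the common forecast of its cells just before Step 3 of the round in which $A$ is first touched. The untouched children of $A$ keep this forecast until $A$ is refitted. Thus a touched child $C$ has $g_C=g_A$ if it is early, and $g_C=g_A'$ if it is late.

To define the refit, put $b=|A|$. The leftmost and rightmost occupied cells of $A$ are at least $b/M$ apart, since three children are touched. Let $a$ be the slope of the line through their values, and set
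$$D=b+\sup_{y\in A}|g_A(y)-x|,\qquad
a'=\begin{cases}a&\text{if }|a|b\ge D/M^2,\\ D/(M^2b)&\text{otherwise,}\end{cases}$$
$$g_A'(y)=x+a'(y-i).$$
The second case prevents the forecasts from contracting too quickly. Put
$$\ell=|a'|b=\max\{|a|b,\ D/M^2\},\qquad w=\max\{b,\ell\}.$$
These rules use only the past, so they define a legal player as long as there is no overflow.

**Prices of the steps.** A discard has $\sigma_t=\delta_x$, with price at most $L+1\le2L$. In any other round, $\sigma_t$ is a sum of up to three terms, which we price separately.

Opening contributes $B\delta_x$, with price at most $\sum_j3^j\le2B$.

A refit moves mass at most $b$ within distance $\max\{D,\ell\}$ of $x$. After the move, this mass has density at most $b/\ell$ with respect to Lebesgue measure. By Lemma 4, the price $\pi_A$ of the refit satisfies
$$\pi_A\le b\,\big(5+\ln^+(D/w)\big),\qquad\text{where }D/w\le M^2.\tag{2}$$
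Put $\pi_A=0$ for an internal node that is never refitted.

Now fix a nonempty block at the end of the game. Extend its values to a function $f$ on all its cells, by filling each run of empty cells with an adjacent stored value. The variation $V$ of $f$ is the block's cost. For each touched node, define
$$H_A=|A|+\operatorname{diam}\big(f(A)\cup g_A(A)\big),\qquad h_A=\ln(H_A/|A|)\ge0.$$
Here $g_A(A)$ is the image of the whole real interval $A$. Note that $z_A\le H_A$, and that $D\le H_A$ at a refit of $A$.

Filling a leaf $A=\{i\}$ contributes $\delta_x-\nu_i$. Lemma 4, with $b=1$, $\ell=0$ and $d=H_A$, bounds its price by
$$\pi_A\le4+h_A.\tag{3}$$

**Claim.** Every touched internal node $A$, of size $b$, satisfies
$$\pi_A+2\sum_{C\text{ touched child of }A}|C|\,h_C\ \le\ 2b\,h_A+O(b)+O(b\ln M)\cdot\mathbf 1[A\text{ is bent}].\tag{4}$$

Write $H=H_A$ and $z=z_A$. An early child has $H_C\le H$, so
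$$h_C\le h_A+\ln M.\tag{5}$$
The early children have total size at most $2b/M$. This proves (4) if $A$ is never refitted.

*Suppose $A$ is refitted and bent.* We have $|a|b\le Mz$, so $\ell\le MH$. For a late child $C$, the set $f(C)$ lies within $z$ of $x$, and $g_A'(C)$ lies within $\ell$ of $x$. Thus $H_C=O(MH)$, and $h_C\le h_A+O(\ln M)$. Together with (2) and (5), this proves (4).

*Suppose $A$ is refitted and straight.* Let $u$ be the slope of its chord, and put
$$q=\ln\min\{M,\ H/z\}.$$
Then $0\le q\le h_A$. The two values defining $a$ are each within $z/M^2$ of the chord, so $|a-u|b\le2z/M$. Therefore
$$z\le b+|u|b+2z/M^2\le2w+z/2,$$
which gives $z\le4w$. Hence $D/w\le\min\{M^2,4H/z\}\le4e^{2q}$, and (2) yields
$$\pi_A\le b\,(7+2q).\tag{6}$$

Next, $|a'-u|b\le2z/M+2H/M^2$, and $g_A'(i)=f(i)$. So both $g_A'$ and $f$ stay within $O(z/M+H/M^2)$ of the chord on $A$. Over one child $C$ the chord varies by $|u|b/M\le2z/M$, and $|C|\le z/M$. Every touched late child therefore has
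$$H_C=O(z/M+H/M^2)=O(e^{-q}H/M),$$
and so $h_C\le h_A-q+O(1)$.

By (5), each early child has $h_C\le h_A-q+2\ln M$. Since $h_A-q\ge0$, summing over the children gives
$$\sum_C|C|h_C\le b\,(h_A-q+O(1))+\frac{4b\ln M}{M}=b\,(h_A-q)+O(b).$$
With (6), this proves the claim.

**Summation.** Add (3) and (4) over the touched nodes of the block. The terms $2|A|h_A$ telescope. The root's forecast is a constant taken from the values of $f$, so
$$Bh_{\rm root}\le B\ln(1+V/B)\le V.$$
By Lemma 5, the block's total price, including its opening, is at most
$$2V+O(JB)+O(\ln M)\Big(\frac{JB}{M-1}+16M^4V\Big)\le C_1JB+C_2V.$$
Here $C_1$ is absolute, and $C_2$ depends only on $M$.

The nonempty blocks contain at most $T+W\le33\Gamma T$ cells, and $J=L/\log_3M$. If their total cost is $V_{\rm tot}$, Lemma 3 gives
$$\frac{TL}{1296}\le\frac{33\Gamma C_1}{\log_3M}\,TL+2\eta\,TL+C_2V_{\rm tot}.$$
Choose $M$ large and $\eta$ small, so that each of the first two terms on the right is at most a quarter of the left side. Then $V_{\rm tot}\ge TL/(2592\,C_2)$. Dividing all values by $5W/L$ proves the proposition. ∎

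## 5. The lower bounds in Theorem 1

Let $N=s^2/n=\varepsilon^2n$. It suffices to prove the bounds $\Omega(\varepsilon^{-1}\log^2N)$ and $\Omega(\varepsilon^{-1}\log^3N)$ for $N\ge N_0$, where $N_0=N_0(\Gamma)$ is a large constant. Indeed, if $N<N_0\le n$, increase $s$ to $\lceil\sqrt{N_0n}\rceil$. This only helps the algorithm, and the resulting bound is the required $\Omega(\sqrt n)$. The case $n<N_0$ is trivial.

Consider an $R$-competitive algorithm. We may assume $1\le R\le\varepsilon^{-1}\log^3N$. Take $M,\eta,\kappa$ from Proposition 6, and let $B$ be the largest power of $M$ not exceeding $N^{1/5}$. Since $\sqrt n=\sqrt N/\varepsilon$,
$$\log B=\Theta(\log N),\qquad RB+B^2=o(\sqrt n),\qquad s\ge\sqrt n,\tag{7}$$
where the $o(\cdot)$ is uniform as $N\to\infty$. Cut the array into blocks of $B$ cells and a remainder of fewer than $B$ cells.

### Known optimum

Present $0$ and $1$. Then play the block game on the blocks that are still empty, with its values mapped affinely onto $[1/2,1]$. Take $W=2s$, and let $T$ be the largest multiple of $36B$ not exceeding $n/2$. Values placed elsewhere in the array count as discards, and there are at most $3B\le\eta T$ of them. By (7), $T\ge n/4$ and $B^2\le W\le32\Gamma T$.

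When the game stops, complete the input with zeros. Then $\mathrm{opt}=1$.

Suppose the game overflowed. Only $s$ cells are empty at the end, so more than $s$ of the slack cells receive a zero. More than $s/B$ blocks then contain both a zero and a value at least $1/2$. The cost exceeds $s/(2B)>R$, a contradiction.

So there was no overflow, and Proposition 6 gives
$$R\ge\frac\kappa2\cdot\frac TW\log^2B=\Omega(\varepsilon^{-1}\log^2N).$$

### Unknown optimum

Any input prefix can be completed by repeating its last value. So at every moment the cost is at most $R$ times the range of the values seen so far.

The input consists of *epochs* $e=1,2,\dots$, where epoch $e$ uses values in $[2\cdot4^e,\,3\cdot4^e]$. During epoch $e$ the cost is at most $3R\cdot4^e$. Call a block *old* if it contains a value from an earlier epoch. An old block that receives a value of epoch $e$ costs at least $4^e$. Hence
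$$\text{each epoch places at most }3RB\text{ values in old blocks.}\tag{8}$$

Let $G=\lceil128\Gamma/\eta\rceil$. Let $T_1$ be the least multiple of $36B$ that is at least $\sqrt n/\varepsilon=n/\sqrt N$. Put
$$T_k=G^{k-1}T_1,\qquad W_k=32\varepsilon T_k\ge32\sqrt n.$$
Let $K$ be the largest index with $T_K\le n/4$. By (7), $K=\Theta(\log N)$ and $B^2\le W_k\le32\Gamma T_k$.

An epoch runs *phases* $k=1,\dots,K$. Phase $k$ plays the block game with parameters $T_k,W_k$ on the blocks that are empty when the phase starts. Its values are mapped affinely onto the epoch's range, and values placed elsewhere count as discards. The epoch ends at the first overflow, or after phase $K$.

A discard in phase $k$ goes to an old block, to the remainder, or to the slack of an earlier phase of the same epoch. Those earlier phases did not overflow. So the number of discards is at most
$$3RB+B+\sum_{k'<k}W_{k'}\le4RB+\frac{64\Gamma T_k}{G}\le\eta T_k.$$

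Start new epochs as long as fewer than $n/2$ values have been presented. An epoch has at most $2T_K\le n/2$ values, so the total stays below $n$. Finish with one extra epoch in which all remaining values are equal.

We claim that some epoch completes all $K$ phases without overflow. Suppose not, and let $E$ be the number of empty cells in all nonempty blocks. An epoch that overflows in phase $k$ presents at most $2T_k$ values. By (8), it increases $E$ by at least
$$W_k-3RB\ge16\varepsilon T_k,$$
which is at least $8\varepsilon$ per value. So $E\ge4s$ just before the extra epoch. Only $s$ cells are empty at the end. The extra epoch must therefore place at least $3s>3RB$ values in old blocks, contradicting (8).

Let $e$ be an epoch that completes all its phases without overflow. Its phases use disjoint sets of blocks, so their costs add. Proposition 6 gives
$$3R\cdot4^e\ \ge\ K\cdot\frac{\kappa\log^2B}{32\varepsilon}\cdot4^e.$$
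Thus $R=\Omega(\varepsilon^{-1}\log^3N)$. ∎

## 6. The upper bounds

### 6.1 Forests and epochs

We use the tree structure of [2, 6], with adjustable height and radii. Fix a height $j\ge0$ and radii $r_h=r\beta^h$, where $r>0$ and $\sqrt2\le\beta\le2$.

A *segment* is a run of $2^j$ cells, viewed as the leaves of a complete binary tree. A node is *touched* if a point is stored below it, and its *center* is the first such point. A node is *partial* if its left child is touched and its right child is not.

To insert $x$, find a partial node of least height $h$ whose center is within $r_h$ of $x$. Store $x$ in the leftmost leaf of that node's right child. If there is no such node, open a new segment and store $x$ in its first cell.

Every empty cell of an opened segment lies below the right child of a partial node, namely its lowest touched ancestor.

**Lemma 7.** *Suppose the inserted points have optimum at most $\Delta$. Then there are at most $1+\Delta/r_h$ partial nodes of height $h$. If $n_h$ nodes of height $h$ are touched, the total cost inside the segments is at most $7\sum_{h=1}^jr_hn_h$.*

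*Proof.* A point creates a partial node of height $h$ only if it is more than $r_h$ from the centers of all existing partial nodes of that height. So these centers are pairwise more than $r_h$ apart, which gives the first claim.

The center of a child is within $r_h$ of the center of its parent at height $h$. Thus all points below a node of height $h$ are within $r_1+\dots+r_h\le3.5\,r_h$ of its center. Each node is the lowest common ancestor of at most one pair of consecutive points, and that pair costs at most $7r_h$. ∎

In particular, when $\beta=2$ and the opened segments have $S$ cells in total,
$$\text{empty cells}\le2^j+j\Delta/r,\qquad\text{cost inside segments}\le7jrS.\tag{9}$$

When opt is unknown, let $\Delta$ be twice the largest minimum-spanning-tree weight of any prefix seen so far, rounded up to a power of two. It is nondecreasing, and lies between the current optimum and four times that optimum. In this section, an *epoch* is a maximal run of points with the same $\Delta$. The values of $\Delta$ over all epochs sum to $O(\mathrm{opt})$. The initial points with $\Delta=0$ all coincide, and we store them consecutively at no cost.

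### 6.2 Storing points on a few tapes

A *tape* is a one-way infinite array. An algorithm reserves a growing prefix of each tape and stores points only in reserved cells. Its *waste* is the number of reserved cells left empty.

**Lemma 8.** *Let $p,k\ge1$ be integers, and put $\Lambda=\lceil\log(2+p/k^2)\rceil$. Up to $p$ points can be stored online on $k$ tapes with waste at most $4p/k$ and total cost $O(k\Lambda^3)\,\mathrm{opt}$. If a bound $\Delta\ge\mathrm{opt}$ is given, the cost can be made $O(k\Lambda^2)\Delta$.*

*Proof.* Each epoch keeps a list of *hubs*, initially empty. When a point $x$ opens a segment, find a hub within $\Delta/k$ of $x$. If there is none, make $x$ a new hub. If the hub is the $i$th in the list, append the segment to tape $i$. Hubs are pairwise more than $\Delta/k$ apart, so there are at most $k$ of them.

Consider two consecutive segments on a tape. The edge joining them costs at most the internal cost of the first segment plus the distance between their opening points. Within an epoch, this distance is at most $2\Delta/k$. For the epoch's first segment on a tape, it is at most $\Delta$. So an epoch with $Q$ segments and internal cost $I$ contributes at most
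$$2I+2Q\Delta/k+k\Delta.\tag{10}$$

The first $k^2$ points of an epoch each open a one-cell segment. The remaining points are divided into phases $j=0,1,\dots$ of $T_j=2^jk^2$ points, the last possibly incomplete. Phase $j$ starts after exactly $T_j$ points of the epoch, so $j<\Lambda$. It uses a fresh forest of height $j$, with $\beta=2$ and $r=k\Lambda\Delta/T_j$.

By (9), phase $j$ wastes at most $T_j/k^2+T_j/k\le2T_j/k$ cells. It therefore reserves at most $3T_j$ cells, opens at most $3k^2$ segments, and has internal cost $O(k\Lambda^2\Delta)$.

The $T_j$ of an epoch's started phases sum to at most twice its number of points. Hence the total waste is at most $4p/k$. Each epoch has $Q=O(k^2\Lambda)$ and $I=O(k\Lambda^3\Delta)$. Summing (10) over the epochs gives the cost bound.

If $\Delta$ is given, use a single epoch. When $p\le k^2$, use one-cell segments. Otherwise use one forest, with $j=\lfloor\log(p/k^2)\rfloor$, $\beta=2$ and $r=k\Lambda\Delta/p$. By (9), the waste is at most $2p/k$, and $Q\le6k^2$ and $I=O(k\Lambda^2\Delta)$. Now apply (10). ∎

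### 6.3 The upper bounds in Theorem 1

Bertram [7, Theorem 1] gives a deterministic $O(\sqrt n)$-competitive algorithm that uses exactly $n$ cells, in any metric space and without knowing opt. This covers $s<400\sqrt n$. If $s>n$, we use only $n$ of the spare cells. So assume $400\sqrt n\le s\le n$.

The algorithm works in rounds. Suppose $a$ cells are unreserved at the start of a round. Put
$$p=\lceil a/16\rceil,\qquad k=\lceil32\sqrt{am}/s\rceil.$$
Split the unreserved cells, in array order, into $4k$ *chunks* whose sizes differ by at most one. Process the next $p$ points, or all remaining points if there are fewer, by Lemma 8. Each tape reserves the cells of its current chunk from left to right, and takes an unused chunk when it needs more.

**Feasibility.** We show by induction that $a\ge s/2$ at the start of every round. Given this, $p\le a/8$ and $32\le k\le64\sqrt{am}/s$. Since $s\ge400\sqrt n$ and $m\le2n$, we also have $4k\le a$. So each chunk has at least $a/(8k)$ cells.

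The round reserves at most $p+4p/k\le a/4$ cells. Thus at most $2k$ chunks are fully reserved and at most $k$ are partly reserved. The chunks never run out.

Each complete round multiplies $a$ by at most $15/16$. Therefore
$$\sum_{\rm rounds}\sqrt{a/m}\le32.\tag{11}$$
A round wastes at most $4p/k\le(s/64)\sqrt{a/m}$ cells. By (11), the total waste is at most $s/2$. At least $m-n-s/2=s/2$ cells therefore remain unreserved, which completes the induction.

**Cost.** For each round, cut the physical array after the last cell of each chunk and after the last reserved cell of each tape. This makes at most $5k$ cuts per round. By induction on the rounds, each piece between cuts is either wholly unreserved or a run of consecutive cells of one tape. So the final cost is at most the sum of the tape costs, plus opt for each cut.

In every round $p/k^2\le s^2/n$. By (11), the values of $k$ sum to $O(n/s)$. Lemma 8 now bounds the cost by
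$$O\!\left(\frac ns\log^3\Big(2+\frac{s^2}n\Big)\right)\mathrm{opt}.$$
If opt is known, take $\Delta=\mathrm{opt}$ in every round, and the exponent becomes 2. This completes the proof of Theorem 1. ∎

### 6.4 Proof of Theorem 2

For bounded $\gamma$ the result follows from Theorem 1, so assume $\gamma$ exceeds a large constant. Define $\theta\le1/4$ by $n^\theta=\gamma^{1/4}$, and let $\beta=2^{1-\theta}$.

First consider a stream of at most $T\le n$ points with optimum at most $\Delta$. Use a forest with $r=\Delta/(\theta T)$. Let its height $j\ge0$ be the least integer with $\beta^j\ge\theta T$, so that $j\le2\log n+1$. Lay out its segments from left to right as they are opened.

For $1\le h\le j$ we have $r_h\le2\Delta$. By Lemma 7, there are then at most $3\Delta/r_h=3\theta T/\beta^h$ partial nodes of height $h$. Counting the occupied and empty cells below the touched nodes of height $h$ gives, for $0\le h\le j$,
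$$2^hn_h\le T+\frac32\,\theta T\sum_{i=1}^h2^{\theta i}=O(T\,2^{\theta h}).$$
Thus $n_h=O(T/\beta^h)$. In particular, the forest has $n_j=O(1/\theta)$ segments, and they occupy $O(Tn^{2\theta})$ cells. Its cost, including the edge entering each segment, is at most
$$7\sum_{h=1}^jr_hn_h+n_j\Delta=O\big(\Delta\,\theta^{-1}\log n\big).$$

Now let $g=\lceil n^\theta\rceil\ge2$. Divide each epoch into phases of capacities $\min\{n,g^i\}$, for $i=0,1,\dots$, and use a fresh forest in each phase. An epoch has $O(1/\theta)$ phases, and their capacities sum to at most $2g$ times its number of points.

The total space is therefore $O(n^{1+3\theta})=O(\gamma^{3/4}n)$, which is at most $\gamma n$ for large $\gamma$. Summing over the epochs, the cost is
$$O(\theta^{-2}\log n)\,\mathrm{opt}=O\!\left(\frac{\log^3n}{\log^2\gamma}\right)\mathrm{opt}.\qquad∎$$

## References

1. A. Aamand, M. Abrahamsen, L. Beretta, L. Kleist. Online sorting and translational packing of convex polygons. SODA 2023. arXiv:2112.03791.
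2. A. Aamand, M. Abrahamsen, S. Bartlmae, A. Khan, L. Kleist, C. D. Tóth. Online geometric packing through online TSP scheduling. arXiv:2607.22179.
3. M. Abrahamsen, I. Bercea, L. Beretta, J. Klausen, L. Kozma. Online sorting and online TSP: randomized, stochastic, and high-dimensional. ESA 2024. arXiv:2406.19257.
4. Y. Azar, S. Bhore, D. Dey, D. Panigrahi, O. Vardi, I. Zhang. Online and fully-dynamic sorting. arXiv:2611.20473.
5. Y. Azar, D. Panigrahi, O. Vardi. Nearly tight bounds for the online sorting problem. SODA 2026. arXiv:2508.14287.
6. Y. Azar, D. Panigrahi, O. Vardi. Online metric TSP: beyond the $\sqrt n$ barrier. arXiv:2608.07369.
7. C. Bertram. Online metric TSP. ESA 2025. arXiv:2504.17716.
8. J. Bulánek, M. Koucký, M. Saks. Tight lower bounds for the online labeling problem. STOC 2012. arXiv:1112.5636.
9. P. W. Jones. Rectifiable sets and the traveling salesman problem. Inventiones Mathematicae 102 (1990), 1–15.
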